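\documentclass[runningheads,a4paper]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\muGF}{\ensuremath{\mu\mathrm{GF}}}
\newcommand{\Zbb}{\ensuremath{\mathbb{Z}}}
\newcommand{\Nbb}{\ensuremath{\mathbb{N}}}
\newcommand{\Ast}{\ensuremath{\mathfrak{A}}}
\newcommand{\Fst}{\ensuremath{\mathfrak{F}}}
\newcommand{\Mst}{\ensuremath{\mathfrak{M}}}
\newcommand{\Tst}{\ensuremath{\mathfrak{T}}}
\newcommand{\Smc}{\ensuremath{\mathcal{S}}}
\newcommand{\ExpTime}{\textsc{ExpTime}}
\newcommand{\TwoExpTime}{\textsc{2ExpTime}}
\newcommand{\bag}{\mathsf{bag}}
\newcommand{\ex}[1]{\mathsf{#1}}
\spnewtheorem{fact}{Fact}{\bfseries}{\itshape}

\begin{document}
\title{Guarded Fixpoint Logic over the Integers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Integers can enter a logical theory as \emph{labels} that are compared locally,
or as \emph{elements} that occur in relations and on which queries can join.
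For labels, decidability is known for a range of temporal and description
logics. Elements are harder to handle, since every bounded interval is then a
finite substructure of an infinite model. In this paper, we show that guarded
fixpoint logic with guarded order comparisons has a \TwoExpTime-complete
satisfiability problem over $(\Zbb,<)$ and over $(\Nbb,<)$, and that entailment
of unions of conjunctive queries has the same complexity. Both results follow
from a theorem on models in which a given relation has finite downward
closures. This theorem has the known results on unrestricted and on finite
satisfiability as special cases. It also settles partially finite reasoning for
guarded fixpoint logic, where some relations must be finite and the others may
be infinite.
\end{abstract}

\section{Introduction}

The guarded fragment~\cite{ABN98} restricts first-order quantifiers to tuples
that occur together in a fact. Its extension \muGF{} with least and greatest
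fixpoints contains the modal $\mu$-calculus with converse, guarded existential
rules, and many description logics (DLs). Satisfiability in \muGF{} is
\TwoExpTime-complete~\cite{GW99}, as it is without fixpoints~\cite{Gr99}.

Applications often need numbers in addition. For example, the sentence
$\forall xy\,(\ex{Booked}(x,y)\to 0<y\land y<\ex{deadline})$ says that tasks are
booked into time slots before some deadline, and the query
$\exists xx'y\,(\ex{Booked}(x,y)\land\ex{Reserved}(x',y))$ asks whether a booked
slot is also reserved. It matters here that slots are integers. There are only
finitely many of them before the deadline, even if there are infinitely many
tasks.

Numerical comparisons have long been studied under the name of \emph{concrete
domains}~\cite{BH91}. Dense orders are covered by general decidability
results~\cite{LM07}, whereas the integers remained a challenge for many
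years~\cite{Lu03}. Decidability over \Zbb{} is now known for constraint
LTL~\cite{DD07} and for CTL$^*$ and ECTL$^*$~\cite{CKL16}. Tight complexity
bounds have been obtained for DLs~\cite{LOS20,DG26} and for CTL and
CTL$^*$~\cite{DQ25}. In all these logics, a number is a label of an object.
It can be compared with labels of nearby objects, but one cannot state facts
about the number itself, or pass from an object to an unrelated one with the
same label. It thus suffices to label a tree-shaped model with integers, and
equal labels in distant parts of the tree have no effect.

This is no longer so if numbers are elements. Amarilli et al.~\cite{ABBV18}
decide query answering for guarded rules with a linear order on the elements,
but their order is arbitrary, so intervals may be infinite. Over \Zbb, one can
confine a whole model to an interval. Satisfiability thus includes finite
satisfiability of \muGF, which was left open in~\cite{GW99} and solved by
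B\'ar\'any and Boja\'nczyk~\cite{BB12}. One can also confine just one relation
to an interval. This is \emph{partially finite} reasoning, whose study was
recently begun by Gogacz et al.~\cite{GMPRS26}. They solve it for conjunctive
queries and the DL $\mathcal{S}$, and observe that it takes much more than
combining the finite and the infinite case. To the best of our knowledge,
decidability was open for \muGF{} both over \Zbb{} and over partially finite
models.

In this paper, we solve both problems. Call a structure \emph{finitary} if, for
a distinguished binary relation $\prec$, every element can be reached from only
finitely many elements. Our main result is that the existence of a finitary
model of a \muGF{} sentence that falsifies a given union of conjunctive queries
is \TwoExpTime-complete. From this we derive the same complexity over \Zbb, over
\Nbb{} and over partially finite models, and for frontier-guarded rules with
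integer comparisons. The partially finite result covers inverse roles, nominals,
fixpoints and relations of any arity. It does not cover transitive roles in
queries, and is therefore incomparable with~\cite{GMPRS26}.

As in~\cite{Bo02,DD07,LOS20}, we use a condition on trees that is always
necessary and is sufficient for regular trees. Its requirement on backward paths
adapts Boja\'nczyk's condition for finite models~\cite{Bo02}, and as
in~\cite{BB12} we obtain finite structures from the work of B\'ar\'any, Gottlob
and Otto~\cite{BGO14}. The new difficulty is that infinitely many overlapping
parts of the tree must be made finite at once. Each identification of elements
creates new paths, and a path that uses infinitely many different
identifications may violate a least fixpoint without ever closing a cycle. We
exclude such paths by a progress measure that takes a uniformly bounded number
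of values on each part. Auxiliary proofs are given in the appendix.

\section{Preliminaries}

\paragraph{Structures and queries.}
Signatures are finite and consist of constants and relation symbols, which may
be nullary. A \emph{union of conjunctive queries (UCQ)} is a possibly empty
disjunction of existentially closed, non-empty conjunctions of relational atoms.
UCQs are preserved by homomorphisms.

\paragraph{Guarded fixpoint logic.}
We write formulae in negation normal form. \muGF{} formulae are built from
relational and equality literals using $\land$, $\lor$ and the following
constructors:
\begin{itemize}
\item $\exists\bar y\,(\alpha\land\psi)$ and $\forall\bar y\,(\alpha\to\psi)$,
  where the \emph{guard} $\alpha$ is a relational atom or of the form $x=x$, and
  contains $\bar y$ and all free first-order variables of $\psi$;
\item $X(\bar t)$, $[\mathrm{LFP}\,X\bar x.\psi](\bar t)$ and
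  $[\mathrm{GFP}\,X\bar x.\psi](\bar t)$, where $X$ is a fixpoint variable and
  the free first-order variables of $\psi$ are among $\bar x$.
\end{itemize}
Fixpoint variables are neither negated nor used as guards, and the semantics is
the usual one~\cite{GW99}. The \emph{width} of a formula is the maximum of its
number of variables, its number of constants, and its arities.

\begin{fact}[\cite{BGO14}]\label{fact:bgo}
Let $\psi$ be a constant-free \muGF{} sentence without fixpoints and $q$ a
constant-free UCQ. If $\psi\land\lnot q$ has a model, then it has a finite
one.\footnote{Nullary symbols can first be replaced by their truth values in the
given model.}
\end{fact}

\paragraph{Trees.}
We use full $D$-ary trees labelled with a finite alphabet $\Sigma$. We write
$u\sqsubseteq v$ if $u$ is an ancestor of $v$, possibly $v$ itself, and denote
the root by $\varepsilon$. A tree is \emph{regular} if it has finitely many
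subtrees up to isomorphism. Alternating parity automata on such trees can be
complemented and intersected at linear cost in the number of states.

\begin{fact}[\cite{Ra72,MS95}]\label{fact:aut}
Emptiness of an alternating parity tree automaton with $n$ states is decidable
in time $(|\Sigma|\cdot 2^{D+n})^{\mathrm{poly}(n)}$, provided that its
transition conditions can be evaluated within this time. If the automaton
accepts some tree, then it accepts a regular one.
\end{fact}

We also need two properties of monadic second-order logic (MSO). The first
follows from Rabin's regularity theorem~\cite{Ra72}, because a regular tree with
definable additional labels is the only model of some MSO sentence. The second
is the composition theorem~\cite{Ma04}. Recall that there are finitely many MSO
types of each quantifier rank, and that each of them is definable.

\begin{fact}\label{fact:mso}
(a) Adding MSO-definable labels to a regular tree yields a regular tree.
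(b) For every MSO formula $\theta(x,y)$ there is an $r$ such that, in a given
tree and for nodes $x\sqsubseteq u\sqsubseteq y$, the truth of $\theta(x,y)$
depends only on $x$, on $u$, and on the rank-$r$ type of the subtree of $u$ with
the node $y$ marked.
\end{fact}

\section{Syntax and Semantics of $\muGF(\Zbb)$}

The logic $\muGF(\Zbb)$ extends \muGF{} with \emph{comparisons} $t<t'$ and their
negations, which are literals but not guards, and with \emph{numerals}, which
are constants written in unary. It is interpreted in \emph{\Zbb-structures}.
Their universe is \Zbb, numerals denote themselves, $<$ is the usual order, and
all other symbols are interpreted freely. A sentence $\varphi$ \emph{entails} a
UCQ $q$ \emph{over \Zbb} if no \Zbb-structure satisfies $\varphi\land\lnot q$.
The query may contain numerals, but no comparisons. With the empty UCQ, this is
unsatisfiability. The logic $\muGF(\Nbb)$ is defined in the same way.

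\begin{example}
Consider the conjunction of $\exists x\,P(x)$ and
\begin{gather*}
\forall x\,\big(P(x)\to\exists y\,(E(x,y)\land P(y))\big),\qquad
\forall x\,\big(P(x)\to 0<x\land x<c\big),\\
\forall x\,\big(P(x)\to[\mathrm{LFP}\,Xz.\,\forall y\,(E(y,z)\to X(y))](x)\big).
\end{gather*}
The last conjunct forbids $E$-cycles in $P$. Hence $P$ is infinite, and no
\Zbb-structure is a model. If numbers were labels, an infinite $E$-path would be
a model: give all its elements the label $1$ and give $c$ the label $2$.
\end{example}

The property of the integers that we have to capture is the following.

\begin{definition}
A structure with a distinguished binary relation $\prec$ is \emph{finitary} if
$\{a\mid a\prec^* b\}$ is finite for every element $b$, where $\prec^*$ is the
reflexive and transitive closure of $\prec$. \emph{Finitary satisfiability}
asks, given a \muGF{} sentence $\varphi$ and a UCQ $q$, whether
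$\varphi\land\lnot q$ has a finitary model.
\end{definition}

Here $\prec$ is an ordinary relation symbol. It may occur in guards and in $q$,
and need not be transitive or acyclic.

\section{Deciding Finitary Satisfiability}\label{sec:main}

We first replace fixpoints by a condition on paths. Consider a directed graph
whose edges have priorities in \Nbb. A \emph{$d$-edge} is an edge of priority
$d$, and a \emph{$d$-path} is a path whose priorities are at most $d$. An
infinite path, which may be \emph{forward} ($p_0\to p_1\to\cdots$) or
\emph{backward} ($\cdots\to p_1\to p_0$), is \emph{bad} if, for some odd $d$, it
is a $d$-path with infinitely many $d$-edges.

\begin{definition}
A \emph{specification} \Smc{} over a constant-free signature containing $\prec$
consists of
\begin{itemize}
\item a finite set of \emph{axioms}
  $\forall\bar x\,(\alpha\to\exists\bar y\,\beta)$, including $\exists y\,y=y$,
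  where $\beta$ is quantifier-free and $\alpha$ is a guard with variables
  $\bar x$, or $\top$ if $\bar x$ is empty;
\item a finite set $I$ of \emph{states}, each with an arity, and a set of
  \emph{edge symbols} in the signature, each with a source state, a target state
  and a priority;
\item a UCQ $q$.
\end{itemize}
The arity of an edge symbol is the sum of the arities of its two states. A
structure \Ast{} induces the graph $G(\Ast)$ whose vertices are the pairs
$(i,\bar a)$ of a state and a tuple of its arity. Each fact $E(\bar a,\bar b)$,
where $E$ has source $i$ and target $j$, gives an edge
$(i,\bar a)\to(j,\bar b)$ with the priority of $E$. We call \Ast{} a
\emph{model} of \Smc{} if it is finitary, satisfies the axioms, falsifies $q$,
and $G(\Ast)$ has no bad forward path.
\end{definition}

In the appendix (Lemma~\ref{lem:nf}), we translate $\varphi$ and $q$ in
polynomial time into such a specification. We now fix \Smc{} and a number
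$k\ge1$ that bounds all arities and the number of variables in each axiom.

We encode structures as trees in the manner of~\cite{GW99}, using the
\emph{names} $1,\dots,2k$. A \emph{type} consists of a set of at most $k$ names,
a structure on this set, and a total preorder $\le$ on it. The set may be empty,
in which case the type only records the nullary facts. A \emph{direction} is an
axiom together with an assignment of names to its universal variables. We
consider trees in which every node has one child for each direction. A name is
\emph{shared} by two adjacent nodes if it occurs in both of their types.

\begin{definition}
A tree labelled with types is \emph{layered} if its root has no names and the
following holds for every node $v$ and every child $v'$ of $v$:
\begin{description}
\item[(T1)] the two structures, and the two preorders, agree on the shared names;
\item[(T2)] every $\le$-class of $v'$, except possibly the greatest one,
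  contains a shared name;
\item[(T3)] $a\prec b$ implies $a\le b$ in the type of $v'$;
\item[(T4)] if $v'$ lies in direction
  $(\forall\bar x\,(\alpha\to\exists\bar y\,\beta),\bar a)$, the names $\bar a$
  occur at $v$, and $\alpha(\bar a)$ holds there, then $\bar a$ is shared and
  $\exists\bar y\,\beta(\bar a,\bar y)$ holds at $v'$.
\end{description}
\end{definition}

A layered tree describes a structure \Tst. It is the disjoint union of the
structures at the nodes, in which the two occurrences of each shared name are
identified. Let $\bag(v)$ be the set of elements named at $v$. The nodes whose
bags contain a given tuple form a connected set. By (T1), the substructure
induced by $\bag(v)$ is therefore the one given by the type of $v$.

The preorders assign to each element $a$ a node $\lambda(a)$, its \emph{layer}.
Proceeding from the root, the elements of a $\le$-class of $v$ inherit the layer
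of an element of this class that is shared with the parent. If there is no such
element, their layer is $v$. By (T1), (T2) and induction, $\lambda$ is well
defined, and all $a,b\in\bag(v)$ satisfy
\begin{equation}\label{eq:layers}
\lambda(a)\sqsubseteq v,\qquad\text{and}\qquad
a\le b\text{ at }v\ \text{ iff }\ \lambda(a)\sqsubseteq\lambda(b).
\end{equation}
A \emph{position} is a vertex $p=(i,\bar a)$ of $G(\Tst)$ such that $\bar a$
lies in some bag. Its layer $\lambda(p)$ is the deepest layer of an element of
$\bar a$, or $\varepsilon$ if $\bar a$ is empty. Every edge of $G(\Tst)$ joins
two positions in a common bag, so their layers are $\sqsubseteq$-comparable.

\begin{definition}
A \emph{certificate} for \Smc{} is a layered tree such that \Tst{} falsifies $q$
and
\begin{description}
\item[(C1)] $G(\Tst)$ has no bad forward path;
\item[(C2)] $G(\Tst)$ has no bad backward path on which some layer occurs
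  infinitely often.
\end{description}
\end{definition}

Our algorithm builds an automaton that accepts exactly the certificates, and
tests it for emptiness. The structure \Tst{} of a certificate is in general not
finitary, since a layer may contain infinitely many elements. For soundness, we
collapse every layer to a finite set.

\begin{lemma}\label{lem:sound}
If \Smc{} has a regular certificate, then it has a countable model.
\end{lemma}
\begin{proof}
We define a progress measure on positions, and then identify elements in a way
that preserves it.

\emph{The measure.} Let $d$ be an odd priority and $\pi=p_0\cdots p_m$ a finite
$d$-path in $G(\Tst)$. An index $j$ is a \emph{record} of $\pi$ if
$\lambda(p_j)\sqsubseteq\lambda(p_l)$ for all $l\ge j$. Traverse $\pi$, writing
the letter $\mathtt r$ at each record and the letter $\mathtt e$ at each
$d$-edge. The \emph{weight} of $\pi$ is the number of maximal blocks of equal
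letters in the resulting word. Since $m$ is a record, the weight is odd iff the
word begins with $\mathtt r$. We show in the appendix (Lemma~\ref{lem:bounded})
that the weights of all such paths have a common bound $B$.

For a position $p$ and a node $u\sqsubseteq\lambda(p)$, let $f_{d,u}(p)$ be the
largest weight of a $d$-path that starts in $p$ and whose positions all have
their layers in the subtree of $u$. These numbers have three properties.
\begin{description}
\item[(P1)] If $u\sqsubseteq u'\sqsubseteq\lambda(p)$, then
  $f_{d,u}(p)\ge f_{d,u'}(p)$.
\item[(P2)] $f_{d,\lambda(p)}(p)$ is odd.
\item[(P3)] Let $p\to p'$ be an edge of priority at most $d$, and let $u$ be an
  ancestor of $\lambda(p)$ and $\lambda(p')$. Then $f_{d,u}(p)\ge f_{d,u}(p')$.
  The inequality is strict if the edge is a $d$-edge and $f_{d,u}(p')$ is odd.
\end{description}
Property (P1) is immediate, and (P2) holds because $0$ is a record of every path
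considered. For (P3), note that records depend only on later positions. Putting
an edge in front of a path thus only adds a prefix to its word. For a $d$-edge
this prefix ends in $\mathtt e$, which creates a new block if the old word
begins with $\mathtt r$.

The \emph{profile} of $p$ is the map $(d,u)\mapsto f_{d,u}(p)$. Profiles can be
arbitrarily long, but each layer has boundedly many of them. More precisely, we
show in the appendix (Lemma~\ref{lem:colours}) that the positions can be coloured
with finitely many colours such that positions with the same layer and colour
have the same profile, and such that the tree remains regular when the colours
are added to its labels.

\emph{The model.} Expand \Tst{} to $\Tst^+$ by relations $\ex{Col}_{i,c}$, which
contain $\bar a$ iff $(i,\bar a)$ is a position of colour $c$. For each of the
finitely many subtrees $\tau$ of the coloured tree, let $\bar x_\tau$ list one
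variable $x_a$ for each name $a$ of its root, and let $B_\tau$ be a new relation
symbol of this arity. Let $\delta_\tau(\bar x_\tau)$ be the conjunction of all
literals over the signature of $\Tst^+$, including inequalities, that hold in the
root bag of $\tau$. Let $\psi$ be the conjunction of the nullary atom
$B_{\tau_0}$, where $\tau_0$ is the whole tree, and the guarded sentences
\[
\forall\bar x_\tau\,\Big(B_\tau(\bar x_\tau)\to\delta_\tau(\bar x_\tau)\land
\bigwedge_{\tau'}\exists\bar y_{\tau'}\,B_{\tau'}(\bar x_{\tau'})\Big).
\]
Here $\tau'$ ranges over the immediate subtrees of $\tau$, and $\bar y_{\tau'}$
lists the variables of $\bar x_{\tau'}$ that are not in $\bar x_\tau$. If
$B_\tau$ is interpreted by the bags of the nodes with subtree $\tau$, then
$\Tst^+$ satisfies $\psi\land\lnot q$. By Fact~\ref{fact:bgo}, this sentence has
a finite model \Fst. Choosing witnesses in \Fst{} from the root downwards, we
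obtain a map $g$ from $\Tst^+$ to \Fst{} that sends the bag of each node with
subtree $\tau$ to a tuple in $B_\tau$. Because of $\delta_\tau$, the restriction
of $g$ to any bag is an embedding.

Put $h(a):=(\lambda(a),g(a))$, and let \Mst{} be the image of \Tst{} under $h$:
its elements and facts are the images of the elements and facts of \Tst. This
structure is countable. Its second projection is a homomorphism to \Fst, so
\Mst{} falsifies $q$. Composing $h$ with this projection gives $g$, and hence $h$
is also an embedding on every bag. Every instance of a guard that holds in
\Mst{} is thus the image of an instance that holds in some bag. By (T4), the
corresponding child contains the required witnesses, and $h$ embeds its bag into
\Mst. This shows that \Mst{} satisfies the axioms. By (T3)
and~\eqref{eq:layers}, $(u,e)\prec(u',e')$ in \Mst{} implies $u\sqsubseteq u'$.
Since a node has finitely many ancestors and \Fst{} is finite, \Mst{} is
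finitary.

\emph{Paths in the model.} Two positions with the same image under $h$ have the
same layer. They also have the same colour, because $g$ preserves and reflects
the relations $\ex{Col}_{i,c}$ on bags. Consequently, they have the same profile.

Assume that $G(\Mst)$ has a forward $d$-path with infinitely many $d$-edges,
where $d$ is odd. Its $j$-th edge is the image of an edge $p_j\to p'_{j+1}$ of
$G(\Tst)$, and $p'_{j+1}$ and $p_{j+1}$ have the same image. Consecutive nodes of
the sequence $u_j:=\lambda(p_j)$ are thus comparable. Let $w_j$ be a node of
least depth among $u_j,u_{j+1},\dotsc$. A node that is comparable with a
descendant of $w_j$ and is at least as deep as $w_j$ is itself a descendant of
$w_j$. It follows that $w_j\sqsubseteq u_l$ for all $l\ge j$. In particular,
$w_j\sqsubseteq w_{j+1}$. Moreover, $w_j=u_j$ for infinitely many $j$.

Let $n_j:=f_{d,w_j}(p_j)$. By (P3), equality of profiles, and (P1),
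\[
n_j\;\ge\;f_{d,w_j}(p'_{j+1})\;=\;f_{d,w_j}(p_{j+1})\;\ge\;n_{j+1}.
\]
The sequence $(n_j)$ is therefore eventually constant, and by (P2) its final
value is odd. From then on, all four terms above equal this odd number. But at
the next $d$-edge, (P3) makes the first inequality strict, which is a
contradiction. Hence \Mst{} is a model of \Smc. \qed
\end{proof}

\begin{lemma}\label{lem:complete}
If \Smc{} has a model, then it has a certificate.
\end{lemma}
\begin{proof}
Let \Ast{} be a model. We assign to each node at most $k$ elements of \Ast, with
distinct names, and label it with the substructure they induce. The root
receives no elements. If the premise of (T4) holds for a child, then this child
receives the elements named $\bar a$, under the same names, together with
witnesses for $\exists\bar y\,\beta$. Witnesses outside $\bar a$ get names that
are not used by the parent. All other children receive no elements. This ensures
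(T4) and the structural part of (T1), and yields a homomorphism
$e\colon\Tst\to\Ast$. Thus \Tst{} falsifies $q$ and satisfies (C1).

It remains to choose the preorders. For an element $a$ of \Tst, the nodes whose
bags meet $\{b\mid a\prec^* b\}$ form a connected set. Let $\mu(a)$ be its
topmost node. If $a\in\bag(v)$, then $\mu(a)\sqsubseteq v$. We thus obtain a
total preorder on each bag by setting $a\le b$ iff $\mu(a)\sqsubseteq\mu(b)$.
These preorders satisfy (T1) and (T3).

For (T2), let $a\in\bag(v')$ and $\mu(a)\ne v'$. There is a $\prec$-path from $a$
to an element of $\bag(\mu(a))$. As $\mu(a)$ lies outside the subtree of $v'$,
this path contains an element $b$ that $v'$ shares with its parent. We have
$\mu(a)\sqsubseteq\mu(b)$ since $a\prec^*b$, and $\mu(b)\sqsubseteq\mu(a)$ since
$b$ reaches $\bag(\mu(a))$. Hence $b$ is in the class of $a$. This proves (T2),
and it also shows $\lambda=\mu$ by induction from the root.

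Finally, fix a node $u$. Every element in a position of layer $u$ reaches, along
$\prec$, the bag of one of the finitely many ancestors of $u$. Since \Ast{} is
finitary, the positions of layer $u$ have only finitely many images under $e$. A
backward $d$-path that violates (C2) for $u$ therefore contains two positions
with the same image and a $d$-edge between them. Its image contains a cycle,
which can be repeated to give a bad forward path in $G(\Ast)$. This is
impossible, so (C2) holds. \qed
\end{proof}

The certificates are recognised by an alternating automaton of exponential size
(Lemma~\ref{lem:automaton} in the appendix). If \Smc{} has a model, then this
automaton accepts some tree by Lemma~\ref{lem:complete}. If it accepts some tree,
then it accepts a regular one, and Lemma~\ref{lem:sound} gives a model.
Fact~\ref{fact:aut} now yields the upper bounds below. The lower bounds already
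hold for guarded first-order sentences that do not mention $\prec$~\cite{Gr99}.

\begin{theorem}\label{thm:main}
Finitary satisfiability is \TwoExpTime-complete. It is \ExpTime-complete if the
width of $\varphi$ and the size of $q$ are bounded by a sufficiently large
constant. If a finitary model exists, then a countable one exists.
\end{theorem}

\section{Reasoning with Integers and Finite Relations}

We now reduce the problems from the introduction to finitary satisfiability.

\begin{theorem}\label{thm:z}
Satisfiability and UCQ entailment for $\muGF(\Zbb)$ and for $\muGF(\Nbb)$ are
\TwoExpTime-complete.
\end{theorem}
\begin{proof}
Let all numerals of $\varphi$ and $q$ lie in $[-m,m]$, and treat the numbers in
this interval as ordinary constants $c_{-m},\dots,c_m$. Using fresh symbols
$\ex{Lt}$, $\ex{Pos}$, $\ex{Neg}$ and $\prec$, obtain $\varphi'$ from $\varphi$
by replacing $t<t'$ with $\ex{Lt}(t,t')$, and $\lnot(t<t')$ with
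$t=t'\lor\ex{Lt}(t',t)$. Then $\ex{Lt}$ occurs only positively in $\varphi'$. Let
$\chi$ be a \muGF{} sentence of polynomial size which says that
\begin{enumerate}
\item the $c_j$ are distinct, and the universe is partitioned into $\ex{Neg}$,
  $\{c_{-m},\dots,c_m\}$ and $\ex{Pos}$;
\item $\ex{Lt}(x,y)$ implies $\ex{Neg}(x)$, or $\ex{Pos}(y)$, or
  $(x,y)=(c_i,c_j)$ for some $i<j$;
\item $\ex{Lt}(x,y)$ implies $x\prec y$ if $x,y\in\ex{Pos}$, and $y\prec x$ if
  $x,y\in\ex{Neg}$;
\item every element satisfies
  $[\mathrm{LFP}\,Xz.\,\forall y\,(y\prec z\to X(y))]$;
\item $\ex{Pos}$ and $\ex{Neg}$ are non-empty, and each of their elements has a
  $\prec$-successor in the same set.
\end{enumerate}
A \Zbb-structure satisfying $\varphi\land\lnot q$ expands to a finitary model of
$\varphi'\land\chi\land\lnot q$: interpret $\ex{Lt}$ as $<$, and let $x\prec y$
iff $m<x<y$ or $y<x<-m$.

Conversely, take a countable finitary model of
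$\varphi'\land\chi\land\lnot q$. By~4 and~5, the relation $\prec$ is acyclic and
$\ex{Pos}$ and $\ex{Neg}$ are infinite. Go through the elements one by one, and
for each of them list its finitely many unlisted $\prec^*$-predecessors in an
order that respects $\prec$. This gives an enumeration of order type $\omega$
that extends $\prec$. Following it, rename the elements of $\ex{Pos}$ to
$m+1,m+2,\dotsc$ and those of $\ex{Neg}$ to $-m-1,-m-2,\dotsc$, and rename $c_j$
to $j$. The universe is now \Zbb, and $\ex{Lt}$ is contained in $<$ by~2 and~3.
Enlarging $\ex{Lt}$ to $<$ preserves $\varphi'$ and does not affect $q$, so
$\varphi\land\lnot q$ holds.

For \Nbb, omit $\ex{Neg}$ and the negative constants. The lower bound follows
from~\cite{Gr99}. Indeed, a satisfiable constant-free guarded sentence has a
countably infinite model, namely a disjoint union of copies of a countable one.
\qed
\end{proof}

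In \emph{partially finite} reasoning~\cite{GMPRS26}, the input also lists
relation symbols that have to be interpreted by finite sets.

\begin{theorem}\label{thm:pf}
Partially finite satisfiability and UCQ entailment are \TwoExpTime-complete for
\muGF, for $\muGF(\Zbb)$ and for $\muGF(\Nbb)$.
\end{theorem}
\begin{proof}
For \muGF, take a fresh relation $\prec$ and a fresh constant $c$, and add
$\forall\bar x\,(R(\bar x)\to\bigwedge_j x_j\prec c)$ for every listed symbol
$R$. In a finitary model, these relations are finite. Conversely, if they are
finite, then the least relation $\prec$ that satisfies the new conjuncts is
finitary. Over \Zbb, we instead require $c<x_j\land x_j<c'$ for fresh constants
$c,c'$, and over \Nbb{} just $x_j<c'$. With the empty list, we inherit the lower
bounds. \qed
\end{proof}

Listing a predicate that holds for all elements gives back the decidability of
finite satisfiability~\cite{BB12}. The theorem also applies to the DL
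$\mathcal{ALCHOI}$ with least and greatest fixpoints, whose standard translation
lies in \muGF.

Finally, we consider existential rules
$\forall\bar x\bar z\,(\beta(\bar x,\bar z)\to
\exists\bar y\,\gamma(\bar x,\bar y))$, where $\beta$ and $\gamma$ are
conjunctions of relational atoms and comparisons. Such a rule is
\emph{frontier-guarded} if some relational atom of $\beta$ contains $\bar x$.
Following~\cite{ABBV18}, a comparison in a rule body or query is \emph{covered}
if its variables occur together in a relational atom of the same conjunction.

\begin{corollary}\label{cor:rules}
Entailment over \Zbb{} or \Nbb{} of a UCQ from facts and frontier-guarded rules
is decidable in \TwoExpTime{} if all comparisons in the query and in rule bodies
are covered.
\end{corollary}
\begin{proof}
If $t<t'$ is covered by an atom $\alpha$ with variables $\bar w$, replace it by a
fresh atom $C(\bar w)$ and assert
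$\forall\bar w\,(\alpha\to\lnot(t<t')\lor C(\bar w))$. Then replace each rule,
whose body atom $\alpha$ contains $\bar x$, by the universal closure of
\[
\alpha\to V(\bar x)\lor\exists\bar y\,(H(\bar x,\bar y)\land\gamma)
\]
with fresh $V$ and $H$, and add the disjunct
$\exists\bar x\bar z\,(\beta\land V(\bar x))$ to the query. Every countermodel
of the new instance is one of the old instance. A countermodel of the old
instance expands to one of the new instance: interpret $C$ by
$\alpha\land t<t'$, $H$ by $\gamma$, and $V$ by $\lnot\exists\bar y\,\gamma$. Now
apply Theorem~\ref{thm:z}. \qed
\end{proof}

\section{Undecidable Extensions}

Comparisons in queries cannot be left uncovered. This is known for arbitrary
linear orders~\cite{ABBV18}, and over the integers it follows from a standard
simulation.

\begin{proposition}
If queries may contain arbitrary comparisons, then UCQ entailment over \Zbb{} is
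undecidable, even without fixpoints.
\end{proposition}
\begin{proof}
Assert that every $x$ has some $y>x$ with $S(x,y)$, and put the conjunctions
$S(x,y)\land S(x,z)\land y<z$ and $S(y,x)\land S(z,x)\land y<z$ into the query.
In a countermodel, $S$ is then an injective function with $S(x)>x$, so the
elements $S^n(0)$ can serve as counter values. Given a two-counter machine, use a
binary symbol $C_l$ for each instruction $l$, and assert $C_{l_0}(0,0)$ for the
initial one. An increment of the first counter with target $l'$ becomes
\[
\forall xy\,\big(C_l(x,y)\to
\exists x'\,(H_l(x,y,x')\land S(x,x')\land C_{l'}(x',y))\big).
\]
Decrements use $S(x',x)$, zero tests use $x=0$, and the second counter is treated
in the same way. Add $C_{\mathrm{halt}}(x,y)$ as a further disjunct to the query.
By induction, a countermodel contains $C_l(S^a(0),S^b(0))$ for every reachable
configuration $(l,a,b)$, so the machine does not halt. Conversely, a non-halting
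run gives a countermodel in which $S$ is the successor function. \qed
\end{proof}

The same simulation applies without any query if $y=x+1$ is allowed as a literal.

\section{Conclusion}

We have shown that \muGF{} remains \TwoExpTime-complete over the integers, over
the natural numbers and over partially finite models, also for UCQ entailment.
All three results are instances of finitary satisfiability. Our proof excludes
query matches by means of a homomorphism into a finite structure. This does not
work for queries with transitive closure, or for conjunctive queries inside
fixpoints, and we leave these extensions open. We also do not know the exact
complexity for numerals written in binary, for which Theorem~\ref{thm:z} gives a
triply exponential upper bound.

\appendix
\section{Deciding Finitary Satisfiability --- Auxiliary Results}

\subsection{Normal Form}

\begin{lemma}\label{lem:nf}
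Given $\varphi$ and $q$, one can compute in polynomial time a specification that
has a (countable) model iff $\varphi\land\lnot q$ has a (countable) finitary
model. Its parameter $k$ is linear in the width of $\varphi$ plus the size of
$q$, and the size of its query is polynomial in these two numbers.
\end{lemma}
\begin{proof}
If there are constants $\bar c$, we first replace them by new variables $\bar z$.
Every relation symbol or fixpoint variable $R$, including $\prec$, is replaced by
a symbol $R'$ with the additional arguments $\bar z$, and every guard $x=x$ by
$\ex{Dom}(\bar z,x)$. If $\varphi'$ is the result, then the new sentence is the
conjunction of
\begin{gather*}
\exists\bar z\,\big(\ex{Start}(\bar z)\land\varphi'\land
\textstyle\bigwedge_j\ex{Dom}(\bar z,z_j)\big),\qquad
\forall\bar zxy\,({\prec'}(\bar z,x,y)\to x\prec y),\\
\forall\bar z\bar x\,\big(R'(\bar z,\bar x)\to
\textstyle\bigwedge_j\ex{Dom}(\bar z,x_j)\big)\quad
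\text{for all relation symbols }R.
\end{gather*}
The query is changed in the same way, with $\bar z$ existentially quantified. A
model of the old instance yields one of the new instance by putting $\bar c$ in
front of all tuples and keeping $\prec$. Conversely, fix a witness $\bar z$ in a
model of the new instance. The relations $R'(\bar z,\cdot)$ on the universe
$\ex{Dom}(\bar z,\cdot)$ form a model of the old instance. It is finitary because
${\prec'}(\bar z,\cdot,\cdot)$ is contained in $\prec$.

For constant-free $\varphi$, we use the evaluation game~\cite{GW99}. Its vertices
are the pairs $(\psi,\bar a)$ of a subformula and values for its free variables.
Verifier moves at $\lor$ and $\exists$, Falsifier moves at $\land$ and $\forall$,
and fixpoint formulae and fixpoint atoms lead to the body of the fixpoint. Moves
from a fixpoint atom have a positive priority, which is odd exactly for least
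fixpoints and is larger for outer fixpoints than for inner ones. All other moves
have priority $0$. The sentence is true iff Verifier wins this parity game from
$\varphi$, and in this case she has a positional winning strategy~\cite{EJ91}.

The states are the subformulae. We add a symbol $W_\psi$ for each of them, and an
edge symbol $E_{\psi\theta}$, with the priority of the move, whenever the game
can move from $\psi$ to $\theta$. Let $\bar x$ be the free variables of $\psi$,
and let $e_\theta$ be the atom $E_{\psi\theta}(\bar x,\bar w)$, where $\bar w$
are the variables whose values are passed to $\theta$. The axioms are
$\exists y\,y=y$, the atom $W_\varphi$, and the universal closures of the
following formulae:
\[
\begin{array}{l@{\qquad}l}
W_\psi(\bar x)\to\psi & \text{if $\psi$ is a literal},\\
W_\psi(\bar x)\to e_{\theta_1}\circ e_{\theta_2}
  & \text{if }\psi=\theta_1\circ\theta_2\text{ with }\circ\in\{\land,\lor\},\\
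W_\psi(\bar x)\to\exists\bar y\,(\alpha\land e_\theta)
  & \text{if }\psi=\exists\bar y\,(\alpha\land\theta),\\
\alpha\to(\lnot W_\psi(\bar x)\lor e_\theta)
  & \text{if }\psi=\forall\bar y\,(\alpha\to\theta),\\
W_\psi(\bar x)\to e_\theta & \text{if $\psi$ leads to the fixpoint body }\theta,\\
E_{\psi\theta}(\bar x,\bar x')\to W_\theta(\bar x')
  & \text{for every edge symbol}.
\end{array}
\]
Given a positional winning strategy, interpret the $W_\psi$ and $E_{\psi\theta}$
by the vertices and moves that occur in plays consistent with it. The axioms then
hold, and there is no bad forward path. Conversely, in a model of the
specification, Verifier wins by always moving along an edge. \qed
\end{proof}

\subsection{Soundness}

A \emph{located position} is a pair $(v,p)$ such that the tuple of $p$ lies in
$\bag(v)$. Its \emph{local name} consists of its state and its tuple of names at
$v$. There are at most $K:=|I|\,(2k)^k$ local names. A \emph{located path} uses
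edges $(v,p)\to(v,p')$, where $p\to p'$ is an edge of $G(\Tst)$, and
\emph{silent} edges $(v,p)\to(v',p)$ of priority $0$ between adjacent nodes.
Since the nodes containing a tuple are connected, every path of $G(\Tst)$ lifts
to a located path. Conversely, contracting the silent edges turns a located path
into a path of $G(\Tst)$.

A node $u$ is \emph{alive} at $v$ if $u=\varepsilon$ or $\bag(v)$ contains an
element of layer $u$. At most $k+1$ nodes are alive at $v$. By the definition of
layers, the nodes at which $u$ is alive form a connected set with topmost node
$u$, unless there are none. A position of layer $u$ can only be located where $u$
is alive, and hence only in the subtree of $u$.

The second part of the next proof is a pumping argument of the kind used
in~\cite{Bo02}.

\begin{lemma}\label{lem:bounded}
In a regular certificate, the weights of finite $d$-paths are bounded, for every
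odd $d$.
\end{lemma}
\begin{proof}
Let $n$ be the number of subtrees. If $v\sqsubset v'$ have isomorphic subtrees,
we call the isomorphism from the subtree of $v$ to that of $v'$ the \emph{shift}.
It maps located paths within the first subtree to located paths within the
second, and can be iterated.

A path of weight at least $2m$ has $m$ records with a $d$-edge between any two of
them. Their layers form a chain $u_1\sqsubseteq\dots\sqsubseteq u_m$. Lift the
path, and let $s_i$ be a time at which it visits the $i$-th of these records.
From time $s_i$ on, it stays in the subtree of $u_i$. It suffices to bound $m$
when the $u_i$ are pairwise distinct and when they are all equal.

\emph{Distinct layers.} Let $i\ge k+2$. Since $u_i$ is alive at $u_i$, one of the
$k+1$ nodes $u_l$ with $i-k-1\le l<i$ is not alive at $u_i$. It is then alive
nowhere in the subtree of $u_i$, so the path is outside this subtree at time
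$s_l$. Let $t_i$ be the last time at which it enters the subtree. Then
$s_{i-k-1}<t_i\le s_i$, and the path is at node $u_i$ at time $t_i$. For
$i'\ge i+k+2$, the segment from $t_i$ to $t_{i'}$ includes the one from $s_i$ to
$s_{i+1}$. It thus contains a $d$-edge, and it lies in the subtree of $u_i$.

If $m\ge(k+2)(nK+1)$, there are multiples $i<i'$ of $k+2$ such that $u_i$ and
$u_{i'}$ have isomorphic subtrees, and the local names at times $t_i$ and
$t_{i'}$ coincide. The iterated shifts of this segment form a bad forward path,
contradicting (C1).

\emph{Equal layers.} Let all $u_i$ equal $u$, and let $\rho$ be the segment from
$s_1$ to $s_m$. Mark one $d$-edge between $s_i$ and $s_{i+1}$ for each $i<m$. A
segment with two marked edges then contains both a $d$-edge and a position of
layer $u$.

We construct a downward path of nodes $v_0=u,v_1,\dotsc$ and nested segments
$\rho_0=\rho,\rho_1,\dotsc$. The segment $\rho_j$ lies in the subtree of $v_j$,
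and each of its endpoints is either located at $v_j$ or is the corresponding
endpoint of $\rho$. Let $c_j$ be its number of marked edges, so that $c_0=m-1$.

Suppose that $c_j>K+1$, and cut $\rho_j$ into pieces at all visits to $v_j$. Two
pieces with $d$-edges cannot start in the same located position, as this would
give a cycle violating (C1). All pieces but the first start at $v_j$, so at most
$K+1$ pieces contain marked edges. One of them contains
$c_{j+1}\ge c_j/(K+1)>1$ marked edges, and is thus not a single edge at $v_j$.
After removing a silent edge from or to $v_j$ at either end, if there is one, it
lies in the subtree of a child $v_{j+1}$. This is $\rho_{j+1}$. Since $\rho$ is
finite, the construction stops with some $c_j\le K+1$. The non-increasing
sequence $(c_j)$ therefore takes at least $\log_{K+1}c_0$ distinct values.

The \emph{signature} of $j$ consists of the isomorphism type of the subtree of
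$v_j$, the set of names of layer $u$ at $v_j$, and, for each endpoint of
$\rho_j$, its local name if it is located at $v_j$ and $\bot$ otherwise. There
are at most $N:=n\,4^k(K+1)^2$ signatures. The first two components determine
which located positions in the subtree of $v_j$ have layer $u$.

Assume that $\log_{K+1}c_0>3N$. Then there are $j<j'$ with the same signature and
$c_j\ge c_{j'}+3$, and the shift from $v_j$ to $v_{j'}$ preserves the property of
having layer $u$. Write $\rho_j=\xi\,\rho_{j'}\,\eta$. One of $\xi$ and $\eta$
contains two marked edges. If it is $\xi$, then the first endpoints are not
recorded as $\bot$, since otherwise $\xi$ would be empty. Thus $\xi$ leads from a
located position at $v_j$ to its shift, and its iterated shifts form a bad
forward path. If it is $\eta$, then by the same argument $\eta$ leads from the
shift of a located position at $v_j$ back to that position. Its iterated shifts
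form a bad backward path on which layer $u$ occurs infinitely often. This
contradicts (C1) or (C2), respectively, so $m\le(K+1)^{3N}+1$. \qed
\end{proof}

\begin{lemma}\label{lem:colours}
The positions of a regular certificate have a finite colouring such that
positions with the same layer and colour have the same profile, and the tree
labelled additionally with the colours of its located positions is regular.
\end{lemma}
\begin{proof}
Fix an odd priority $d$, a number $b\le B$ and a local name $\ell$. Consider the
following statement about nodes $x$ and $y$: there is a position $p$ with local
name $\ell$ at $y$, we have $x\sqsubseteq\lambda(p)$, and $f_{d,x}(p)\ge b$. It
is expressible by an MSO formula $\theta_{d,b,\ell}(x,y)$. Indeed, the layer of a
located position is MSO-definable, and so is reachability by located $d$-paths
within a definable set of located positions. A path has weight at least $b$ iff
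one can choose $b$ records and $d$-edges that alternate along it. The formula
guesses these and connects them by paths. All layers on these paths must lie in
the subtree of $x$ and in the subtrees of the layers of the records chosen so
far.

Choose $r$ as in Fact~\ref{fact:mso}(b) for all of these finitely many formulae.
For a position $p$, let $v$ be the topmost node at which it is located, so that
$\lambda(p)\sqsubseteq v$. The colour of $p$ consists of its local name at $v$
and the rank-$r$ type of the subtree of $\lambda(p)$ with $v$ marked. If two
positions have the same layer $u$ and the same colour, then they satisfy the same
formulae $\theta_{d,b,\ell}$ for every $x\sqsubseteq u$, and so have the same
profile. The colouring is MSO-definable, and Fact~\ref{fact:mso}(a) gives
regularity. \qed
\end{proof}

\subsection{Complexity}

\begin{lemma}\label{lem:automaton}
The certificates for \Smc{} are recognised by an alternating parity automaton for
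which the number of states, the degree $D$ and $\log|\Sigma|$ are bounded by
$M=\mathrm{poly}(|\Smc|)\cdot 2^{\mathrm{poly}(k+|q|)}$. Its transition
conditions can be evaluated in time $2^{\mathrm{poly}(M)}$.
\end{lemma}
\begin{proof}
The bounds on $D$ and $\Sigma$ follow from the definitions. Conditions (T1)--(T4)
are checked by sending to the children the set of names of the parent, each
single literal and preorder relationship of its type, and the instance of the
axiom to be witnessed. For each remaining condition, we describe an automaton
that recognises its violation on layered trees, and take the complement.

\emph{The query.} A state is a set $Q$ of atoms of one disjunct of $q$, with a
partial assignment of names to its variables. The automaton starts with a whole
disjunct and the empty assignment. At a node, it checks that the assigned names
occur there, guesses an extension of the assignment, and removes atoms that are
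fully assigned and true. It distributes the remaining atoms among the children in
such a way that every variable occurring in two parts is assigned. Each non-empty
part is sent on with the assignment restricted to its variables. Only finite runs
are accepting. Since the nodes containing an element are connected, the accepting
runs correspond to the matches of $q$ in \Tst.

\emph{Loops.} We summarise detours as in~\cite{Va98}. A \emph{loop} at $v$ is a
located $d$-path in the subtree of $v$ that starts and ends at $v$. A loop state
specifies $d$, the local names of the two endpoints, and at most one
\emph{demand}. The demand is either to contain a $d$-edge, or to visit a position
whose layer is that of a given name at $v$.

A loop is a sequence of steps, each of which is an edge at $v$ or a loop at a
child. After removing repetitions before and after the point at which the demand
is met, at most $2K+1$ steps remain. The automaton guesses these steps and sends
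loop states to the children. It either meets the demand at $v$ or passes it to
one of these states. In the latter case, a name is replaced by a
$\le$-equivalent name that is shared with the child. Again, only finite runs are
accepting.

\emph{Infinite paths.} Suppose that a bad located path, forward or backward,
visits some node infinitely often. Then it contains a cycle with a $d$-edge. Read
from its topmost node, this cycle is a loop with equal endpoints. The automaton
can search for such a loop, and any such loop violates (C1).

Otherwise, the path eventually stays in the subtree of each node of some branch
$v_0,v_1,\dotsc$. Cutting it at its last entries into these subtrees, we see that
a tail of it consists of loops at $v_i,v_{i+1},\dotsc$, joined by silent edges.
The automaton guesses the branch and the endpoints of these loops. For (C1), a
B\"uchi condition ensures that a $d$-edge is demanded infinitely often.

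For (C2), the loops are reversed. We may assume that the recurring layer is not
$\varepsilon$, since there are only finitely many positions of that layer and
(C1) would be violated. The recurring layer is alive at all sufficiently deep
nodes of the branch. The automaton keeps a name of this layer, exchanging it for
an equivalent shared name when it moves down, and makes each of the two demands
infinitely often. Conversely, the loops of an accepting run concatenate to a path
that violates (C1) or (C2).

The number of states used for loops and infinite paths is polynomial in $K$ and
$|\Smc|$. Each transition condition can be evaluated by enumerating the guesses
described above, which gives the stated bounds. \qed
\end{proof}

\end{document}
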